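\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{coro}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}

\newcommand{\be}{\mathbf{e}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\wB}{\widetilde{\mathbf{B}}^{0}}
\newcommand{\wJ}{\widetilde{J}}
\newcommand{\wM}{\widetilde{M}}
\newcommand{\Mb}{\overline{M}_g}
\newcommand{\Yb}{\overline{Y}_g}
\newcommand{\Aut}{\operatorname{Aut}}

\title{An identity principle for markings of stable curves\\
and the recovery of fibered complex surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
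\maketitle

\begin{footnotesize}
\noindent{\bf Contents}

\noindent \S1 {\bf Introduction}

\S1.1 The charts of $\Mb^{orb}$

\S1.2 Statement of the results

\noindent \S2 {\bf Markings of stable curves}

\S2.1 Kuranishi families and surface topology

\S2.2 Markings as homotopy classes

\S2.3 The identity principle

\noindent \S3 {\bf The universal degenerating family}

\S3.1 Patching marked Kuranishi families

\S3.2 The orbifold fibration over $\Mb^{orb}$

\noindent \S4 {\bf Monodromy and moduli maps of degenerations}

\S4.1 Stable fillings

\S4.2 Descent to the pseudo-period

\S4.3 Pseudo-periodicity of the moduli map

\noindent \S5 {\bf Recovery of fibered complex surfaces}

\noindent{\bf References}
\end{footnotesize}

\section{Introduction}

Kodaira \cite{Ko} showed how to build an elliptic surface from two invariants, its monodromy and its $J$-function. Ashikaga and Matsumoto \cite{AM} obtained the counterpart in genus $g\ge2$. They constructed an orbifold fibration
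$$\overline{\pi}:\Yb^{orb}\longrightarrow\Mb^{orb}$$
over the Deligne--Mumford compactification, and proved that every fibered complex surface is recovered by pulling it back along an orbifold moduli map. The purpose of this paper is to give a short proof of their theorem, including the construction of $\overline\pi$.

The proof rests on one observation. Record a marking of a stable curve by the homotopy class of a map from the cut surface. Then two markings of a connected family which agree on one fiber agree on all fibers, singular or not. This \emph{identity principle} yields the charts, the group actions on them, and the moduli map at a singular fiber.

We fix the notation in \S1.1 and state the results in \S1.2.

\subsection{The charts of $\Mb^{orb}$}

Let $\Sigma$ be a closed oriented surface of genus $g\ge 2$, with mapping class group $\Gamma_g$ and Teichm\"uller space $T_g$. We write $\be(x)=\exp(2\pi\sqrt{-1}x)$. For a stable curve $S$, the complement of the nodes is denoted by $S^\circ$.

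\medskip
\noindent{\bf Weyl groups.}
Let $\sigma=\langle C_1,\dots,C_k\rangle$ be a simplex of the curve complex, that is, a system of disjoint, essential, pairwise non-isotopic simple closed curves on $\Sigma$. We allow $\sigma=\emptyset$. The right-handed Dehn twists $\tau_i$ about the $C_i$ generate a group $\Gamma(\sigma)$. The \emph{Weyl group} $W(\sigma)$ is the stabilizer of $\sigma$ in $\Gamma_g$ modulo $\Gamma(\sigma)$.

A class $\mu\in\Gamma_g$ is \emph{pseudo-periodic of negative twist}, written $\mu\in\bP^-(\sigma)$, if it preserves $\sigma$, has finite order $N$ in $W(\sigma)$, and
\begin{equation}\label{pp}
\mu^N=\tau_1^{n_1}\cdots\tau_k^{n_k}\qquad\text{with all } n_i>0 .
\end{equation}
The number $N$ is the \emph{pseudo-period}. If $m_i$ is the least positive exponent for which $\mu^{m_i}$ preserves the oriented curve $C_i$, then $-m_in_i/N$ is Nielsen's \emph{screw number} at $C_i$.

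\medskip
\noindent{\bf Deformation spaces.}
For a face $\rho\le\sigma$, let $\Sigma(\rho)$ be obtained by contracting each curve of $\rho$ to a point. A \emph{collapse} $w:\Sigma\to S$ is such a contraction followed by an orientation-preserving homeomorphism of $\Sigma(\rho)$ onto a stable curve $S$. The pairs $(S,w)$, up to isomorphism of $S$ and isotopy of this homeomorphism, form the little Teichm\"uller space $T(\rho)$. Put
$$D(\sigma)=\Bigl(\,\bigcup_{\rho\le\sigma}T(\rho)\Bigr)\Big/\Gamma(\sigma).$$
Mapping classes act on the right, by $w\mapsto w\circ h$. Complete $\sigma$ to a pants decomposition, with Fenchel--Nielsen lengths $\ell_j$ and twist angles $\theta_j$; a contracted curve has length $0$. The topology of $D(\sigma)$ is given by the bijection
\begin{equation}\label{FN}
\bigl((\ell_ie^{\sqrt{-1}\theta_i})_{i\le k},\,(\ell_j,\theta_j)_{j>k}\bigr):
D(\sigma)\longrightarrow\bC^k\times(\bR_{>0}\times\bR)^{3g-3-k}.
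\end{equation}

Fix $\epsilon>0$ such that distinct simple closed geodesics shorter than $\epsilon$ never meet. Matsumoto's \emph{controlled deformation space} $D_\epsilon(\sigma)\subset D(\sigma)$ (\cite{Ma}, \cite[Def.~4.3]{AM}) consists of the points where $\ell_1,\dots,\ell_k$ are smaller than $\epsilon$ and smaller than the length of every other simple closed geodesic of $S^\circ$. Thus the inequalities displayed in \cite{AM} are imposed for every pants decomposition containing $\sigma$, as $W(\sigma)$-invariance requires. Note that $T(\sigma)\subset D_\epsilon(\sigma)$ and $D_\epsilon(\emptyset)=T_g$. The pairs $(D_\epsilon(\sigma),W(\sigma))$ are the charts of $\Mb^{orb}$; we reprove that they form an atlas.

\medskip
\noindent{\bf Orbifold fibrations.}
As in \cite[\S4.3]{AM}, the group of a chart acts holomorphically and properly discontinuously, but may be infinite or non-effective. Charts are compatible if points with the same image have neighborhoods isomorphic over the underlying space. An \emph{orbifold fibration} is given over each chart of the base by an equivariant family with normal total space, and it is \emph{strong} if these total spaces are smooth. It is the \emph{pull-back} of another one along an orbifold map if on each chart it is equivariantly the fiber product, and the induced maps of the quotients patch together.

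\subsection{Statement of the results}

There are three parts. The main one is (C).

\medskip
{\bf (A)} Arbarello and Cornalba \cite{AC} built $T_g$ and its universal curve from Kuranishi families. The identity principle lets the same method work at the boundary.

\medskip
\noindent{\bf Main Theorem A} (Th.~\ref{thmA}; \cite[Main Theorem I]{AM}).
\emph{There is a strong orbifold fibration $\overline\pi:\Yb^{orb}\to\Mb^{orb}$ whose family over each chart $D_\epsilon(\sigma)$ is patched from standard Kuranishi families.}

\medskip
The space $D(\sigma)$ goes back to Bers \cite{Be}. Its universal family, and the use of families marked modulo $\Gamma(\sigma)$, are due to Hubbard and Koch \cite{HK}; see also \cite{HV} and \cite[Chap.~XV, \S8]{ACG}. The delicate point is the injectivity of the charts. It is proved in \cite{HK} by induction over the strata, and in \cite{AM} by real blow-ups and log geometry. Here it is an immediate consequence of Proposition~\ref{identity}.

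\medskip
{\bf (B)} Following \cite{AM}, we call $u^\gamma\psi(u^L)$, with $\psi$ holomorphic and $\psi(0)\ne0$, a \emph{pseudo-periodic function} of multiplicity $\gamma$, period $L$ and analytic screw number $\gamma/L$.

\medskip
\noindent{\bf Main Theorem B} (Ths.~\ref{descent}, \ref{thmB}; \cite[Main Theorem III]{AM}).
\emph{The monodromy $\mu$ of a degeneration over the $t$-disk belongs to some $\bP^-(\sigma)$. After the base change $t=u^N$, the moduli map lifts to a holomorphic map $\wJ$ into $D_\epsilon(\sigma)$ with $\wJ(\be(1/N)u)=\wJ(u)\mu$. In Harris--Mumford coordinates, each non-zero component of $\wJ$ is pseudo-periodic. Its period and the fractional part of its analytic screw number are explicitly determined by $\mu$. For the coordinate smoothing the $i$-th node, the multiplicity is $n_i$ and the analytic screw number is $m_in_i/N$.}

\medskip
The first assertion is classical (\cite{Im}, \cite{ST}, \cite{ES}), and the stable reduction of degree exactly $N$ is due to Ashikaga \cite{As}. We obtain both in the course of the proof.

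\medskip
{\bf (C)} Let $\bB$ be a compact Riemann surface, $\bB^0$ the complement of finitely many points $Q$, and $\alpha_Q$ a positive loop around $Q$. We multiply loops in the order of maps, so that $\Pi=\pi_1(\bB^0,b_0)$ acts on the right on the universal cover $\wB$.

A \emph{fibered complex surface} is a proper holomorphic map $\bM\to\bB$ from a connected smooth surface, which is a smooth family of curves of genus $g$ over $\bB^0$ and is \emph{normally minimal}. The last condition means that the reduced fibers have only nodes, and that each $(-1)$-curve in a fiber meets the other components in at least three points. A marking of the fiber over $b_0$ gives the monodromy $\mu:\Pi\to\Gamma_g$ and a holomorphic map $F:\wB\to T_g$ with
\begin{equation}\label{equiv}
F(x\gamma)=F(x)\mu(\gamma)\qquad(\gamma\in\Pi).
\end{equation}
Call a pair of a homomorphism $\mu$ and a holomorphic map $F$ \emph{admissible} if (\ref{equiv}) holds and the induced map $J:\bB^0\to M_g$ extends continuously to $\bB\to\Mb$.

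\medskip
\noindent{\bf Main Theorem C} (\S5; \cite[Main Theorem IV and Th.~7.8]{AM}).

\emph{{\rm(i)} The pair of a fibered complex surface is admissible. Every admissible pair belongs to a fibered complex surface, unique up to isomorphism over $\bB$.}

\emph{{\rm(ii)} For an admissible pair, each $\mu(\alpha_Q)$ lies in some $\bP^-(\sigma_Q)$. Let $\bB^{orb}$ have the chart $(\wB,\Pi)$ and, at each $Q$, a disk with the rotation group whose order is the pseudo-period of $\mu(\alpha_Q)$. Then $F$ extends to an orbifold map $J^{orb}:\bB^{orb}\to\Mb^{orb}$. Its chart map at $Q$, with values in $D_\epsilon(\sigma_Q)$, is unique up to $W(\sigma_Q)$.}

\emph{{\rm(iii)} The pull-back of $\overline\pi$ by $J^{orb}$ is the orbifold model $\bM^\sharp\to\bB^{orb}$ of the surface. It is obtained from $\bM$ by contracting curves in the singular fibers, and $\bM$ is its normally minimal model.}

\medskip
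In \cite[Th.~7.8]{AM}, the pseudo-periodicity of $\mu$ and of $J^{orb}$ are hypotheses; here they are consequences. The proof there uses the classification of pseudo-periodic maps and their generalized quotients \cite{MM}, the stable reduction of \cite{As}, and coordinates along equisymmetric strata. Ours uses none of these. In particular, the description of those strata in \cite[Main Theorem II]{AM} is not needed, and we do not reprove it.

The closest algebraic work describes fibered surfaces by maps from stacky curves to the moduli stack. See Abramovich--Vistoli \cite{AV}, and Reyes Bastidas \cite{Re}, who uses the valuative criterion of Bresciani--Vistoli \cite{BV}. Recovering a surface as a resolved cyclic quotient of a stable family is common to that approach, to \cite{AM} and to ours. To reach Main Theorem C from the stack, one must still construct the marked charts and identify the orders of the stacky points with the pseudo-periods. We do these two things directly, and then need no stacks.

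\section{Markings of stable curves}

In \S2.1 we list the known results that we use, apart from the basic theory of complex spaces and complex surfaces. In \S2.2 we express the points of $D(\sigma)$ by homotopy classes, and in \S2.3 we prove the identity principle. Families are proper and flat, and their bases are complex manifolds.

\subsection{Kuranishi families and surface topology}

Every stable curve $S$ has a \emph{standard Kuranishi family} $X\to B$ (\cite[Chap.~XI, \S\S3, 4, 6; Chap.~XII, \S2]{ACG}). Here $X$ is smooth, $B$ is an arbitrarily small connected neighborhood of $0\in\bC^{3g-3}$, $X_0=S$, and the following hold.

\begin{itemize}
\item[(K1)] If $X'\to V$ is a family of stable curves, any isomorphism of fibers $X'_{b'}\to X_b$ extends uniquely, near $b'$, to a Cartesian morphism of families.
\item[(K2)] The action of the finite group $\Aut(S)$ extends to $X\to B$, and induces every isomorphism between two fibers. The quotient $B/\Aut(S)$ is an open subspace of the Hausdorff complex space $\Mb$.
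\item[(K3)] Near the $i$-th node, $X$ has the equation $xy=s_i$, where the $s_i$ are part of a coordinate system on $B$. The cotangent space at $0$ of their common zero locus is naturally $\bigoplus_\alpha H^0(S_\alpha,\omega^2(P_\alpha))$. Here $S_\alpha$ runs over the components of the normalization of $S$, and $P_\alpha$ is the preimage of the nodes.
\end{itemize}

By (K1) and (K3), any family of stable curves has the following form near a given fiber $S$. Remove the set $\{|x|,|y|<\delta\}$ at each node. Over a small neighborhood $U$ in the base, the remainder is a product $K\times U$ by Ehresmann's theorem. We call the compact surface $K$ a \emph{body}. For small $\delta$, its interior contains any prescribed compact subset of $S^\circ$. Each fiber $X_b$ is the union of $K$ and of \emph{necks}, which are annuli or pairs of disks joined at a node. By stability, no circle of $\partial K$ is null-homotopic in $X_b^\circ$. Along a loop of smooth fibers in $U$, the monodromy is the identity on $K$, and on the $i$-th neck it is the Dehn twist raised to the winding number of $s_i$ (the Picard--Lefschetz formula).

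Choose open annular neighborhoods $A_i$ of the $C_i$ with disjoint closures, and put
$$R=\Sigma\setminus(A_1\cup\dots\cup A_k).$$
Each component of $R$ has a non-abelian fundamental group, which injects under $w:R\to S^\circ$ for every collapse $w$. We use two facts from surface topology (\cite{Ep}, \cite[Lemma 3.17, Prop.~3.20]{FM}) and one from hyperbolic geometry (\cite[\S\S6, 7]{HK}).

\begin{itemize}
\item[(T1)] Let $h$ be an orientation-preserving homeomorphism of $\Sigma(\rho)$, where $\rho\le\sigma$. If $h$ permutes the homotopy classes of the curves of $\sigma\setminus\rho$ in the complement of the nodes, it can be isotoped to preserve these curves and $R$. If then $h|_R\simeq\mathrm{id}_R$, it is isotopic to a product of twists about these curves.
\item[(T2)] The $\tau_i$ form a basis of the free abelian group $\Gamma(\sigma)$, and a product $\prod\tau_i^{d_i}$ with all $d_i\ne0$ determines $\sigma$.
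\item[(H)] If the fibers of a Kuranishi family are given collapses whose restrictions to $R$ are one fixed map into a body, their coordinates (\ref{FN}) vary continuously.
\end{itemize}

Fact (H) serves only to compare our topology with (\ref{FN}) and to see that $D_\epsilon(\sigma)$ is open.

\subsection{Markings as homotopy classes}

\begin{definition}
A \emph{$\sigma$-marking} of a stable curve $S$ is a homotopy class $m$ of maps $R\to S^\circ$ which contains the restriction of a collapse.
\end{definition}

\begin{lemma}\label{sub}
Let $K$ be a compact subsurface of an oriented surface $Y$, with no circle of $\partial K$ null-homotopic in $Y$. Let $e,e':R\to K$ be maps which are $\pi_1$-injective into $Y$ on each component. If they are homotopic in $Y$, they are homotopic in $K$.
\end{lemma}

\begin{proof}
We may assume that $R$ and $Y$ are connected. Lifting the homotopy to universal covers gives lifts $\tilde e,\tilde e':\widetilde R\to\widetilde Y$, equivariant for the same injection $\pi_1(R)\to\pi_1(Y)$. The lines over $\partial K$ cut the plane $\widetilde Y$ into contractible pieces, whose dual graph is a tree with cyclic edge stabilizers. The group $\pi_1(R)$ fixes the two vertices carrying the images of $\tilde e$ and $\tilde e'$. Being non-abelian, it fixes no edge, so these vertices coincide. The corresponding piece is contractible, hence $\tilde e$ and $\tilde e'$ are equivariantly homotopic in it.
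\end{proof}

\begin{lemma}\label{mark}
{\rm(i)} $D(\sigma)$ is the set of isomorphism classes $[S,m]$ of $\sigma$-marked stable curves.

{\rm(ii)} $W(\sigma)$ acts freely on the set of $\sigma$-markings of $S$.

{\rm(iii) (Rigidity)} An automorphism of $S$ which fixes a $\sigma$-marking is the identity.
\end{lemma}

\begin{proof}
(i) Isotopies, and twists supported in the $A_i$, do not change the class of $w|_R$. Conversely, let $w|_R\simeq w'|_R$. The curve $C_i$ is contracted exactly when the circles $\partial A_i$ go to loops around punctures of $S^\circ$. So $w$ and $w'$ contract the same face $\rho$. The homeomorphism $h=w^{-1}w'$ of $\Sigma(\rho)$ fixes the classes of the remaining curves, and we may assume $h(R)=R$. Lemma~\ref{sub} gives $h|_R\simeq\mathrm{id}_R$, so $h$ is isotopic to a product of twists by (T1).

(ii) Represent $\varphi\in W(\sigma)$ by a homeomorphism $h$ preserving $R$ and $\bigcup C_i$, and put $m\varphi=m\circ h|_R$. Two choices of $h|_R$ are homotopic in $\Sigma$, hence in $R$ by Lemma~\ref{sub}, so the action is well defined. If $m=[w|_R]$ and $m\varphi=m$, the same lemma with $K=w(R)$ gives $h|_R\simeq\mathrm{id}_R$. Then $\varphi=1$ by (T1).

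(iii) Let $a\circ w|_R\simeq w|_R$. Each component $Y$ of $S^\circ$ contains the image of a component $R_0$ of $R$. Hence $a(Y)=Y$, and some lift of $a|_Y$ to the upper half-plane commutes with the non-abelian Fuchsian group $w_*\pi_1(R_0)$. A non-trivial element of $\mathrm{PSL}_2(\bR)$ has abelian centralizer, so this lift is the identity.
\end{proof}

\subsection{The identity principle}

\begin{definition}
A \emph{$\sigma$-marking of a family} $X\to V$ of stable curves is a choice of a $\sigma$-marking $m_b$ of each fiber such that, locally on $V$, there is a continuous map $e:R\times U\to X$ with $e(\cdot,b)$ representing $m_b$.
\end{definition}

\begin{prop}\label{identity}
{\rm(i)} A $\sigma$-marking of a fiber $X_{b_1}$ extends to the family over a neighborhood of $b_1$.

{\rm(ii) (Identity principle)} If $V$ is connected, two $\sigma$-markings of $X\to V$ which agree on one fiber are equal.
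\end{prop}

\begin{proof}
(i) Take a body $K$ at $b_1$ and a collapse $w$ representing the marking. After an isotopy, $w$ sends the annuli around the contracted curves onto the necks, and their complement homeomorphically onto $K$. For each nearby $b$, this map onto $K\subset X_b$ extends across the annuli to a collapse $\Sigma\to X_b$. The restrictions of these collapses to $R$ are one fixed map $R\to K$, so they mark the family.

(ii) Let $e,e'$ represent the markings $m,m'$ near an arbitrary point $b_1$. Choose a body $K$ whose interior contains the images of $e(\cdot,b_1)$ and $e'(\cdot,b_1)$. For $b$ in a small connected neighborhood $U$ of $b_1$, the maps $e(\cdot,b)$ and $e'(\cdot,b)$ take values in $K$, and their homotopy classes as maps $R\to K$ do not depend on $b$. By Lemma~\ref{sub} for $K\subset X_b^\circ$, we have $m_b=m'_b$ if and only if these two classes coincide. So $m$ and $m'$ agree either everywhere or nowhere on $U$. The set where they agree is therefore open and closed.
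\end{proof}

\section{The universal degenerating family}

In \S3.1 we construct a family over the whole of $D(\sigma)$. In \S3.2 we restrict it to $D_\epsilon(\sigma)$ and pass to the quotient.

\subsection{Patching marked Kuranishi families}

Let $m,m'$ be $\sigma$-markings of a standard Kuranishi family $X\to B$ of $S$. Property (K2) and the identity principle give at once:
\begin{itemize}
\item[$(*)$] \emph{Every isomorphism $(X_b,m_b)\to(X_{b'},m'_{b'})$ is induced by an element of $\Aut(S)$ which carries $m$ to $m'$ over all of $B$, and in particular $m_0$ to $m'_0$.}
\end{itemize}
The next theorem contains the results \cite[Th.~10.1]{HK} and \cite[Th.~4.4]{AM} in the form that we need.

\begin{theorem}\label{family}
The space $D(\sigma)$ is a complex manifold and carries a $\sigma$-marked family $X(\sigma)\to D(\sigma)$ which is a standard Kuranishi family near each point. Every $\sigma$-marked family has a unique marking-preserving Cartesian morphism to it. The group $W(\sigma)$ acts holomorphically and properly discontinuously on $X(\sigma)\to D(\sigma)$.
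\end{theorem}

\begin{proof}
{\it Step 1: charts.} Given $[S,m_0]$, extend $m_0$ to a marking $m$ of a standard Kuranishi family $X\to B$ of $S$, and define
$$\iota_m:B\longrightarrow D(\sigma),\qquad b\longmapsto[X_b,m_b].$$
If $\iota_m(b)=\iota_m(b')$, then by $(*)$ some automorphism of $S$ fixing $m_0$ sends $b$ to $b'$. By rigidity $b=b'$. So $\iota_m$ is injective.

{\it Step 2: patching.} Suppose that a fiber $X'_{b'}$ of a marked family is isomorphic, with its marking, to a fiber of $X$. By (K1) the isomorphism extends to a Cartesian morphism near $b'$, and this preserves the markings by the identity principle. By rigidity, such morphisms are unique wherever they are defined.

Taking for $X'$ the family over another chart, we see that the transition maps have open domains and are holomorphic, and that the families patch to a family $X(\sigma)$. Its points are the classes $[S,m,x]$ with $x\in S$. Taking $X'$ arbitrary gives the universal property.

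{\it Step 3: topology.} By (H), the bijection (\ref{FN}) is continuous on each chart. It is then open by invariance of domain. So the charts define the topology of \S1.1, which is Hausdorff.

{\it Step 4: the action.} By the universal property, $[S,m,x]\mapsto[S,m\varphi,x]$ is holomorphic for each $\varphi\in W(\sigma)$. Points of $D(\sigma)$ with different images in $\Mb$ have disjoint invariant neighborhoods. Points $[S,m_0]$ and $[S,m'_0]$ have charts $\iota_m,\iota_{m'}$ on a common base $B$. By $(*)$, the translate $\iota_m(B)\varphi=\iota_{m\varphi}(B)$ meets $\iota_{m'}(B)$ only if $m_0\varphi\in\Aut(S)\,m'_0$. This leaves finitely many $\varphi$, by Lemma~\ref{mark}(ii). Thus the action is properly discontinuous on $D(\sigma)$, and hence on $X(\sigma)$.
\end{proof}

For $\sigma=\emptyset$ this is the construction of the universal curve over $T_g$ in \cite{AC}. A Teichm\"uller marking restricts to a $\sigma$-marking. So there is a Cartesian morphism $X(\emptyset)\to X(\sigma)$ over the natural map $T_g\to D(\sigma)$, and it is a local isomorphism by (K1).

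\subsection{The orbifold fibration over $\Mb^{orb}$}

Let $X_\epsilon(\sigma)$ be the part of $X(\sigma)$ over $D_\epsilon(\sigma)$. Let $\Yb$ be the set of isomorphism classes $[S,x]$ of a stable curve and a point on it, and put $\overline\pi[S,x]=[S]$.

\begin{theorem}\label{thmA}
The pairs $(D_\epsilon(\sigma),W(\sigma))$ and $(X_\epsilon(\sigma),W(\sigma))$ are orbifold atlases of $\Mb$ and $\Yb$, for which $\overline\pi$ is a strong orbifold fibration.
\end{theorem}

\begin{proof}
{\it Step 1: $D_\epsilon(\sigma)$ is open.} By the choice of $\epsilon$, curves crossing $\sigma$ impose no condition. The length of any other simple closed curve is continuous, by (H) for a pants decomposition containing it. Choose finitely many simple closed curves which fill the components of $R$ other than pairs of pants. Near a given point their lengths are bounded. By the collar lemma, a geodesic shorter than $\epsilon$ meets them a bounded number of times, and this leaves finitely many isotopy classes in $R$. So $D_\epsilon(\sigma)$ is locally defined by finitely many strict inequalities.

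{\it Step 2: if $[S,m]$ and $[S,m']$ lie in $D_\epsilon(\sigma)$, then $m'\in mW(\sigma)$.} For both markings, $\sigma$ corresponds to the nodes of $S$ together with its shortest simple closed geodesics, $k$ objects in all. So we can represent $m,m'$ by collapses $w,w'$ which map $R$ onto the complement of the same neighborhood of these objects. Then $w^{-1}w'|_R$ extends across the annuli to a homeomorphism of $\Sigma$ preserving $\sigma$, which carries $m$ to $m'$.

{\it Step 3: the quotients.} By Step 2, the forgetful maps
$$D_\epsilon(\sigma)/W(\sigma)\to\Mb,\qquad X_\epsilon(\sigma)/W(\sigma)\to\Yb$$
are injective. Their images cover, since $T(\sigma)\subset D_\epsilon(\sigma)$.

Take a chart $\iota_m(B)\subset D_\epsilon(\sigma)$ centered at $[S,m_0]$. By $(*)$, an element of $W(\sigma)$ either moves it off itself or acts on $X\to B$ as an element of $\Aut(S)$. Every $a\in\Aut(S)$ arises in this way, by Step 2 applied to $m_0$ and $a^{-1}m_0$. So the quotient family is locally
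$$X/\Aut(S)\longrightarrow B/\Aut(S).$$
This is a map of normal complex spaces whose base is open in $\Mb$, and it depends neither on $\sigma$ nor on $m$. Hence the quotients patch to a normal complex structure on $\Yb$. Any two points over $[S]$, in any two charts, have neighborhoods on which the family is the same $X\to B$. This is the compatibility of the charts.
\end{proof}

\section{Monodromy and moduli maps of degenerations}

Let $M^*\to\Delta^*$ be a smooth family of curves of genus $g$ over the punctured $t$-disk, with moduli map $J:\Delta^*\to M_g$. We shrink disks whenever convenient. On the half-plane covering $\Delta^*$ by $t=\be(z)$, a marking of one fiber continues to Teichm\"uller markings $w_z:\Sigma\to M_{\be(z)}$. The monodromy $\mu\in\Gamma_g$ is defined by $w_{z+1}\simeq w_z\circ\mu$. Thus $F(z)=[M_{\be(z)},w_z]$ satisfies
\begin{equation}\label{shift}
F(z+1)=F(z)\mu .
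\end{equation}
Let $\Delta_d\to\Delta$ be the cover $t=v^d$. A \emph{stable filling of degree $d$} is a family of stable curves $Z\to\Delta_d$ extending the pull-back of $M^*$.

We produce a filling in \S4.1 and lower its degree to the pseudo-period in \S4.2. The expansions in \S4.3 are not needed for Main Theorem C.

\subsection{Stable fillings}

Both constructions below are standard. The second is the usual proof of stable reduction over $\bC$ (cf.\ \cite[III.10]{BHPV}).

\begin{lemma}\label{fill}
{\rm(i)} If $J$ extends continuously to $\Delta\to\Mb$, a stable filling exists.

{\rm(ii)} Suppose that $M^*$ extends to a proper map $M\to\Delta$, where $M$ is smooth and the reduced central fiber has only nodes. Then there is a stable filling $Z\to\Delta_d$ such that the identity over $\Delta_d^*$ extends to a holomorphic map $M'\to Z$ from the normalization $M'$ of $M\times_\Delta\Delta_d$.
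\end{lemma}

\begin{proof}
(i) Let $J(0)=[S]$, take a standard Kuranishi family $X\to B$ of $S$, and assume $J(\Delta)\subset B/\Aut(S)$. Consider the triples $(t,b,\psi)$, where $t\ne0$ and $\psi:M_t\to X_b$ is an isomorphism. On the triples over a given $t$, the group $\Aut(S)$ acts transitively by (K2), and freely by the uniqueness in (K1). By (K1), each triple extends uniquely to nearby $t$. So the triples form a finite unramified covering of $\Delta^*$.

A component of this covering is some $\Delta_d^*$. On it, $b$ is holomorphic and $\psi$ identifies the pull-back of $M^*$ with $b^*X$. As $v\to0$ we have $J(v^d)\to[S]$, and hence $b(v)\to0$. So $b$ extends holomorphically to $\Delta_d$, and we take $Z=b^*X$.

(ii) Let $d$ be a common multiple of the multiplicities of the central fiber. Where $t=x^p$, the surface $M'$ consists of smooth sheets $x=\mathrm{const}\cdot v^{d/p}$. Where $t=x^py^q$, put $h=\gcd(p,q)$. Then $M'$ consists of $h$ copies of $\xi\eta=v^{dh/(pq)}$, with $x=\mathrm{const}\cdot\xi^{q/h}$ and $y=\eta^{p/h}$. Resolving these points by chains of rational curves gives a smooth surface whose central fiber is reduced and nodal.

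In such a fiber, a smooth rational component meeting the others in $r$ points has self-intersection $-r$. Contract those with $r=1$ successively, and then the chains of those with $r=2$. The result is a stable filling $Z$. A curve inserted by the resolution has $r\le2$ at each stage, so it is contracted. Since $M'$ is normal, the map to $Z$ factors through $M'$.
\end{proof}

\subsection{Descent to the pseudo-period}

We write $F_\sigma(z)$ for the image of $F(z)$ in $D(\sigma)$.

\begin{theorem}\label{descent}
Suppose that a stable filling $Z$ of degree $d$ exists. Then $\mu\in\bP^-(\sigma)$ for a unique $\sigma$, the pseudo-period $N$ divides $d$, and there is a holomorphic map $\wJ:\Delta_N\to D_\epsilon(\sigma)$ with $\wJ(0)\in T(\sigma)$ and
\begin{equation}\label{J}
\wJ(\be(z/N))=F_\sigma(z),\qquad \wJ(\be(1/N)u)=\wJ(u)\mu .
\end{equation}
The function $s_i\circ\wJ$ vanishes to the order $n_i$ given by {\rm(\ref{pp})}. The family $\wM=\wJ^*X(\sigma)$ is a stable filling of degree $N$, and $Z$ is its pull-back by $u=v^{d/N}$.
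\end{theorem}

\begin{proof}
{\it Step 1.} Take a standard Kuranishi family $X\to B$ of $Z_0$, with a body $K$ over $B$, and write $Z=c^*X$ with $c:\Delta_d\to B$. Fix $z_0$, and define the annuli $A_i\subset\Sigma$ as the preimages under $w_{z_0}$ of the necks of $Z_{\be(z_0/d)}$. By stability, their core curves form a simplex $\sigma$. The map $w_{z_0}:R\to K$ is a $\sigma$-marking of $X$, and makes $B$ a chart of $D(\sigma)$ centered at a point of $T(\sigma)$.

The family over the half-plane now has two $\sigma$-markings, one from $X$ and one from the $w_z$. They agree at $z_0$, so the identity principle gives
\begin{equation}\label{c}
c(\be(z/d))=F_\sigma(z).
\end{equation}

{\it Step 2.} Let $d_i>0$ be the order of vanishing of $s_i\circ c$. By Picard--Lefschetz, $\mu^d=\prod\tau_i^{d_i}$. Since $\mu$ commutes with $\mu^d$, it preserves $\sigma$ by (T2). Its order $N$ in $W(\sigma)$ divides $d$, and $\mu^N=\prod\tau_i^{n_i}$ with $n_i=d_iN/d>0$. Hence $\mu\in\bP^-(\sigma)$, and $\sigma$ is unique by (T2).

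{\it Step 3.} By (\ref{shift}), $F_\sigma(z+N)=F_\sigma(z)$. So (\ref{c}) shows that $c$ is invariant under $v\mapsto\be(N/d)v$. Therefore $c(v)=\wJ(v^{d/N})$ for a holomorphic map $\wJ$. After shrinking, its image lies in the open set $D_\epsilon(\sigma)$. The identities (\ref{J}) follow from (\ref{c}), (\ref{shift}) and continuity at $u=0$. The remaining assertions follow from $c(v)=\wJ(v^{d/N})$ and (\ref{J}).
\end{proof}

By (\ref{J}), the group $G=\bZ/N\bZ$ acts on $\wM$ by
$$(u,[S,m,x])\longmapsto(\be(1/N)u,[S,m\mu,x]).$$
Over $u=\be(z/N)$, the point $(u,x)$ of the pull-back of $M^*$ is $(u,[M_{\be(z)},w_z,x])$. Since $w_{z+1}\simeq w_z\circ\mu$, the action there is the deck transformation $(u,x)\mapsto(\be(1/N)u,x)$. The surface $\wM$ is normal, because its only singularities have the form $xy=u^{n_i}$. Thus
$$M^\sharp=\wM/G\longrightarrow\Delta$$
is a normal surface extending $M^*$. We call it, with the chart $(\wM,G)$, the \emph{orbifold model}. By Theorem~\ref{descent}, $\wM$ is the only stable filling of degree $N$. So $\wM$ and $M^\sharp$ are the precise stable reduction and the orbifold model of \cite[\S6.2, Diagram II]{AM}.

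\begin{coro}\label{contract}
For $M$ as in Lemma~{\rm\ref{fill}(ii)}, the identity of $M^*$ extends to a proper bimeromorphic holomorphic map $M\to M^\sharp$.
\end{coro}

\begin{proof}
Away from the central fiber, the composite $M'\to Z\to\wM\to M^\sharp$ is the projection onto $M^*$. Hence it is invariant under the deck group $\bZ/d\bZ$, and descends to $M'/(\bZ/d\bZ)=M$. Both surfaces are proper over $\Delta$.
\end{proof}

\subsection{Pseudo-periodicity of the moduli map}

Let $\wJ(0)=[S,m]$. By $(*)$, $\mu$ acts on the chart $B$ at this point as the automorphism $a$ of $S$ with $a\circ m\circ\mu=m$. Thus $a^N=1$, and $a$ realizes the periodic class $\mu^{-1}|_R$.

We recall the Harris--Mumford coordinates (\cite{HM}, \cite[\S5.6]{AM}). Choose one node or one component in each $a$-orbit, and let $r$ be the length of that orbit. For the $i$-th node put $\zeta=s_i$. Then $\zeta\circ a^r$ is a unit multiple of $\zeta$, so $d\zeta(0)$ is an eigenvector of $(a^r)^*$. For a component $S_\alpha$, choose an eigenbasis of $(a^r)^*$ in $H^0(S_\alpha,\omega^2(P_\alpha))$. For each member of it, choose a function $\zeta$ vanishing at $0$ whose differential represents it in (K3).

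In both cases, let $\be(\nu)$ be the eigenvalue, and replace $\zeta$ by the average of the functions $\be(-l\nu)\,\zeta\circ a^{lr}$, $0\le l<N/r$. This keeps the eigenvector, multiplies $s_i$ only by a unit, and gives
\begin{equation}\label{eigen}
\zeta\circ a^r=\be(\nu)\,\zeta .
\end{equation}
By (K3), the functions $\zeta\circ a^j$, $0\le j<r$, for all these $\zeta$, form a coordinate system at $0$. Each of them satisfies (\ref{eigen}).

To list the eigenvalues on $S_\alpha$, let $n$ be the order of $a^r|_{S_\alpha}$ and $\bar g$ the genus of the quotient. Let $O$ be the set of orbits of $a^r$ in $S_\alpha$ which lie in $P_\alpha$ or have fewer than $n$ points. If $o\in O$ has $n/\lambda_o$ points, then $a^{rn/\lambda_o}$ acts at each of them as $x\mapsto\be(\delta_o/\lambda_o)x$ in a suitable coordinate. These numbers are Nielsen's valency data of $\mu^{-r}$ on the corresponding component of $R$.

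\begin{theorem}\label{thmB}
Let $\zeta$ be one of the above coordinates, and put $\varphi=\zeta\circ\wJ$.

{\rm(i)} If $\zeta$ belongs to the $i$-th node, $\varphi$ is pseudo-periodic of multiplicity $n_i$ and period $N/m_i$.

{\rm(ii)} If $\zeta$ belongs to a component and $\varphi\not\equiv0$, then $\varphi$ is pseudo-periodic of period $N/r$, and its analytic screw number is congruent to $\nu$ modulo $\bZ$.

{\rm(iii)} For $\nu\in\frac1n\bZ$, the eigenvalue $\be(\nu)$ occurs on $H^0(S_\alpha,\omega^2(P_\alpha))$ with multiplicity
$$3\bar g-3+\sum_{o\in O}\Bigl(2-\frac{\kappa_o}{\lambda_o}\Bigr).$$
Here $\kappa_o$ is the least solution of $\kappa\delta_o\equiv n\nu\pmod{\lambda_o}$, subject to $\kappa\ge1$ if $o\subset P_\alpha$ and to $\kappa\ge2$ otherwise.
\end{theorem}

\begin{proof}
By (\ref{J}) and (\ref{eigen}), $\varphi(\be(r/N)u)=\be(\nu)\varphi(u)$. So each exponent $\gamma$ in the Taylor series of $\varphi$ satisfies $\gamma r/N\equiv\nu\pmod{\bZ}$. This proves (ii). At a node, the least exponent is $n_i$ by Theorem~\ref{descent}, and the integer $N/m_i$ divides $N/r$. This proves (i).

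Part (iii) is the Chevalley--Weil computation (\cite{CW}; cf.\ \cite[\S5.2]{AM}). The local eigenforms with eigenvalue $\be(\nu)$ form a line bundle $E$ on the quotient curve, generated at $o$ by $x^{\kappa_o}(dx/x)^2$. A logarithmic differential on the quotient pulls back to a logarithmic differential, so
$$\deg E=2(2\bar g-2+|O|)-\sum_{o\in O}\kappa_o/\lambda_o .$$
Moreover $H^1(E)$ is a summand of $H^1(S_\alpha,\omega^2(P_\alpha))$, which vanishes by stability. Riemann--Roch gives the formula.
\end{proof}

Along an orbit, the components of $\wJ$ are related by a rotation of the variable: $\zeta\circ a^j\circ\wJ(u)=\varphi(\be(j/N)u)$. The identification of these components in \cite[Th.~6.12(iii)]{AM} should be read in this sense.

\section{Recovery of fibered complex surfaces}

We first recall why normally minimal models are unique, and then assemble the local results.

\begin{lemma}\label{minimal}
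A normal surface proper over $\bB$, which is a smooth family of curves of genus $g\ge2$ over $\bB^0$, is bimeromorphic over $\bB$ to a unique normally minimal surface.
\end{lemma}

\begin{proof}
Smooth models exist, and all of them arise by blow-ups from a unique relatively minimal one \cite[III.6, III.8]{BHPV}. Starting from the latter, blow up the points where a reduced fiber is neither smooth nor nodal, until none is left. Call the result $\bM_1$. Each of these blow-ups is forced, so every smooth model with nodal reduced fibers dominates $\bM_1$.

If such a model is not $\bM_1$, its last exceptional curve meets the other components in at most two points, so it is not normally minimal. Conversely, a $(-1)$-curve of this kind in $\bM_1$ could be contracted with the reduced fibers remaining nodal. The result would dominate $\bM_1$ and have fewer fiber components, which is impossible.
\end{proof}

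\begin{proof}[Proof of Main Theorem C]
{\it Step 1: the smooth part.} The pair of a fibered surface is admissible, since by Lemma~\ref{fill}(ii) there is a stable filling at each $Q$.

Conversely, let $(\mu,F)$ be admissible. By (\ref{equiv}), $\Pi$ acts on $F^*X(\emptyset)$, covering its free action on $\wB$. The quotient
$$\bM^0=F^*X(\emptyset)/\Pi\longrightarrow\bB^0$$
is a smooth family with the pair $(\mu,F)$. By Theorem~\ref{family}, any smooth family with this pair pulls back to $F^*X(\emptyset)$ on $\wB$. The identification is $\Pi$-equivariant by rigidity, so that family is isomorphic to $\bM^0$.

{\it Step 2: the orbifold map.} Apply Lemma~\ref{fill}(i) and Theorem~\ref{descent} to $\bM^0$ near each $Q$. Here we map the half-plane to $\wB$ so that $z\mapsto z+1$ corresponds to $\alpha_Q$. We obtain $\mu(\alpha_Q)\in\bP^-(\sigma_Q)$ and an equivariant map $\wJ_Q:\Delta_{N_Q}\to D_\epsilon(\sigma_Q)$. By (\ref{equiv}) and (\ref{J}), the maps $F$ and $\wJ_Q$ differ on overlaps by changes of charts, namely by elements of $\Gamma_g$ followed by $T_g\to D(\sigma_Q)$. So they define an orbifold map $J^{orb}$.

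Let $J':\Delta_{N_Q}\to D_\epsilon(\sigma_Q)$ be another holomorphic lift of $J$. By Theorem~\ref{thmA}, for each $u$ there is $\varphi\in W(\sigma_Q)$ with $J'(u)=\wJ_Q(u)\varphi$. The group is countable, so one $\varphi$ serves for uncountably many $u$, and hence for all. This proves (ii).

{\it Step 3: the pull-back.} Glue the surfaces $M_Q^\sharp$ of \S4.2 to $\bM^0$ over disjoint punctured disks. We get a normal surface $\bM^\sharp$, proper over $\bB$. Over the charts of $\bB^{orb}$ it is given by the equivariant fiber products $F^*X(\emptyset)$ and $\wJ_Q^{\,*}X_\epsilon(\sigma_Q)$. Their projections to the charts of $\Yb^{orb}$ are related by the same changes of charts as in Step 2. The induced maps to $\Yb$ patch, since each sends a point $x$ of a fiber $S$ of $\bM^0$ to $[S,x]$. Thus $\bM^\sharp$ is the pull-back of $\overline\pi$ by $J^{orb}$.

{\it Step 4: the surface.} The normally minimal model of $\bM^\sharp$ restricts to $\bM^0$ over $\bB^0$, so it is a fibered surface with the pair $(\mu,F)$. Let $\bM$ be any fibered surface with this pair. By Step 1 it restricts to $\bM^0$, and by Corollary~\ref{contract} the identity of $\bM^0$ extends to a contraction $\bM\to\bM^\sharp$. By Lemma~\ref{minimal}, $\bM$ is the normally minimal model of $\bM^\sharp$. This proves (i) and (iii).
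\end{proof}

\begin{remark}\rm
Two conventions should be noted in comparing Main Theorem C with \cite[Th.~7.8]{AM}.

(i) There the data are $\mu$ and an orbifold map ``associated with $\mu$'', lying over a holomorphic map $\bB\to\Mb$. We take this to include the equivariance (\ref{equiv}) on the chart $\wB$. No generality is lost, since (\ref{equiv}) holds for every fibered surface and is thus necessary for the conclusion. Such data give an admissible pair. By part (ii), the given orbifold map is our $J^{orb}$, up to the action of the chart groups on the chart maps.

(ii) The definition of a pull-back in \cite[Def.~4.10]{AM} asks for injective homomorphisms between the chart groups. The map $\bZ/N_Q\bZ\to W(\sigma_Q)$ is injective by the definition of $N_Q$. The map $\mu$ need not be injective, as a product family shows. It becomes so if $(\wB,\Pi)$ is replaced by $(\wB/\ker\mu,\Pi/\ker\mu)$. This is a chart of the same orbifold, and both $F$ and $F^*X(\emptyset)$ descend to it.
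\end{remark}

\end{document}
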